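\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Ind}{\mathcal{I}}
\newcommand{\Kop}{\mathcal{K}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{Fractional Brownian fields over periodic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G60, 60G22, 53C24}

\begin{document}

\begin{abstract}
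It is shown that Euclidean space is the only periodic Riemannian manifold over which L\'evy's fractional Brownian field exists for some Hurst parameter $\alpha>1/2$. This covers the universal cover of every closed manifold, with no assumption on curvature or fundamental group, and the threshold $1/2$ is sharp in every dimension $n\geq2$. The result rests on two theorems that need no symmetry: a manifold of bounded geometry carrying such a field has at most quasi-polynomial volume growth, and its curvature tends to zero in density at a polynomial rate.
\end{abstract}
\maketitle

\section{Introduction}

The fractional Brownian field over $\R^n$ with Hurst parameter $\alpha\in(0,1)$ is determined by the variance of its increments,
\begin{equation}\label{levy}
\E[|X_x-X_y|^2]=d(x,y)^{2\alpha}.
\end{equation}
This formula makes sense over any Riemannian manifold $M$, and we call a centered Gaussian field satisfying it a \textit{L\'evy field of order $\alpha$}. Its increments are invariant under all isometries, and it is the only candidate for a Gaussian field that restricts to a standard fractional Brownian motion on every minimizing geodesic. The difficulty is that it need not exist.

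L\'evy \cite{Levy} constructed the field of order $1/2$ over $\R^n$ and over the sphere. Gangolli \cite{Gangolli} and Faraut and Harzallah \cite{FH} studied existence over homogeneous spaces by harmonic analysis. Istas \cite{Istas05} showed that over spheres and real hyperbolic spaces the field exists exactly when $\alpha\leq1/2$ (see \cite{Istas12} for a survey). Less is known away from symmetric spaces. Feragen, Lauze and Hauberg \cite{FLH} proved that the endpoint $\alpha=1$ forces $M$ to be Euclidean, and obstructions coming from closed geodesics were found in \cite{HKM,Venet16,Venet19}.

Thus the range $1/2<\alpha<1$, in which the increments are positively correlated, is missing from the familiar curved examples. This was a main motivation for Gelbaum \cite{Gelbaum}, who gave up \eqref{levy} and built fields of every order from the heat kernel. In Section 5.2 of that paper he raised the possibility of asking in addition that a field restrict to fractional Brownian motion along geodesics. Recently Aurzada and Helmer \cite[Section 1.1]{AH} asked for an example of a L\'evy field of order $1/2<\alpha<1$ over a manifold that is not locally Euclidean.

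Here we settle the existence question in this range for all \textit{periodic} manifolds, those on which the isometry group acts cocompactly. These include all homogeneous spaces and all Riemannian covers with a cocompact deck group, and they are the natural setting for fields with stationary increments. We prove (Theorem \ref{main}):
\begin{quote}
\textit{A periodic Riemannian manifold carries a L\'evy field of some order $\alpha>1/2$ if and only if it is isometric to Euclidean space.}
\end{quote}
Hyperbolic space shows that $1/2$ cannot be lowered. Periodicity enters only in the last step. For any complete manifold of bounded geometry carrying a L\'evy field of order $\alpha>1/2$, we show that balls of radius $R$ have volume at most $\exp(C(\log R)^2)$ (Theorem \ref{growth}). We also show that, on average at scale $T$, the points where the curvature exceeds a given $\eps>0$ have density $O(T^{1-2\alpha}(\log T)^3)$ (Theorem \ref{density}). This excludes covers of finite volume manifolds of bounded geometry, and almost periodic metrics, unless they are flat. We do not prove that \textit{every} complete manifold carrying such a field is Euclidean; see Section 6.

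The main obstacle is volume growth. The exponent $1/2$ also appears in a theorem of Guentner and Kaminker \cite{GK}, from which one can deduce that a cocompact deck group of $M$ is amenable. But amenable groups can grow exponentially, and we need much more. Our starting point is that for $\alpha>1/2$ the field has a derivative transverse to a geodesic, as a generalized process, and that its covariance can be written in terms of Jacobi fields. Positivity of this covariance, together with a matrix version of Hilbert's inequality, shows that a geodesic with a polynomially small corner is almost minimizing. Only polynomially many directions at a point then need to be distinguished. If the volume grew quickly, we could use this to push many points away from each other at once, producing a star with many legs, and such a star is incompatible with $\alpha>1/2$. Once the growth is controlled, we show that distance functions are nearly affine along most geodesics and average over the geodesic flow, in the spirit of Hopf \cite{Hopf} and of Burago and Ivanov \cite{BI}.

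Section 2 collects what we need about Gaussian fields and Jacobi fields. In Section 3 we study the field along a single geodesic, and in Section 4 we bound the volume growth. Section 5 contains the rigidity theorems and some examples, and Section 6 some open questions. The two matrix inequalities used in Section 3 are proved in the appendix.

\section{Preliminaries}

\subsection{Gaussian Random Fields}
Put $p=2\alpha$. By Schoenberg's theorem \cite{Schoenberg}, a L\'evy field of order $\alpha$ exists over a metric space if and only if $d^p$ is of \textit{negative type}, that is,
\begin{equation}\label{neg}
\sum_{i,j}c_ic_j\,d(x_i,x_j)^p\leq0\qquad\text{whenever }\sum_ic_i=0 .
\end{equation}
This property passes to smaller positive exponents \cite{Schoenberg}. It is also preserved by rescaling the metric and by pointed Gromov--Hausdorff limits. In studying $\alpha>1/2$ we may therefore assume, and from now on do assume, that
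\[1<p<2.\]
We regard the field as a map $x\mapsto X_x$ into the Hilbert space $\Hil=L^2(\Omega)$, so that $\|X_x-X_y\|^2=d(x,y)^p$. By polarization,
\begin{equation}\label{polar}
2\la X_x-X_{x'},X_y-X_{y'}\ra=d(x,y')^p+d(x',y)^p-d(x,y)^p-d(x',y')^p .
\end{equation}

\subsection{Geometry of Geodesics}
All manifolds are smooth, connected, complete and of dimension $n\geq2$, and $m=n-1$. We write $D_x(r)$ for the ball of radius $r$ about $x$, $d_z=d(z,\cdot)$, and $v(r)=\sup_x\Vol D_x(r)$. Geodesics have unit speed. We say that $M$ has \textit{bounded geometry} if the curvature tensor $\Rm$ and each of its covariant derivatives is bounded. In that case we rescale so that the sectional curvatures lie in $[-1,1]$. Periodic manifolds have bounded geometry. For the standard facts below see \cite{Eschenburg,Petersen}.

Suppose that all geodesics of $M$ are minimizing. Then each exponential map is a diffeomorphism and $d^2$ is smooth on $M\times M$. Along a segment of a geodesic $\gamma$, the index form
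\[\Ind(W)=\int\left(|W'|^2-\la \Rm(W,\gamma')\gamma',W\ra\right)dt\]
is positive definite on fields vanishing at the endpoints.

Identify the normal spaces along $\gamma$ with $\R^m$ by parallel transport. Let $J(s,t)$ be the $m\times m$ matrix solution of the Jacobi equation in $t$ with $J(s,s)=0$ and $\partial_tJ(s,s)=1$, and put
\[K(s,t)=J(s,t)^{-1},\qquad s<t .\]
For normal vectors $\xi$ at $x=\gamma(s)$ and $\zeta$ at $y=\gamma(t)$, the first derivatives of $d$ vanish, and the mixed second derivative is $-\la\xi,K(s,t)\zeta\ra$. Hence
\begin{equation}\label{mixed}
\nabla_x\nabla_y\,d^p\,(\xi,\zeta)=-p(t-s)^{p-1}\la\xi,K(s,t)\zeta\ra .
\end{equation}
If $a<s$ and $Z=J(a,\cdot)^{-1}$, reduction of order gives
\begin{equation}\label{reduction}
K(s,t)=Z(s)^T\left(\int_s^tZZ^T\right)^{-1}Z(t).
\end{equation}
For disjoint compact intervals $I$ and $I'$, with $I$ on the left, $\Kop_{I,I'}$ denotes the integral operator from $L^2(I';\R^m)$ to $L^2(I;\R^m)$ with kernel $K$. The operator norm of a matrix is written $|\cdot|$ and its Hilbert--Schmidt norm $|\cdot|_2$.

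\section{The Field Along a Geodesic}

Throughout this section $M$ carries a L\'evy field of order $\alpha=p/2$.

\subsection{Uniqueness of Geodesics}

\begin{prop}\label{nocut}
All geodesics of $M$ are minimizing.
\end{prop}

\begin{proof}
Suppose that $\gamma_1$ and $\gamma_2$ are distinct minimizing geodesics of length $\ell$ from $x$ to $y$. Let $x_\eps=\gamma_1(\eps)$ and $y_\eps=\gamma_2(\ell-\eps)$. By \eqref{polar} and Cauchy--Schwarz,
\[|2(\ell-\eps)^p-\ell^p-d(x_\eps,y_\eps)^p|\leq2\eps^p,\]
so $d(x_\eps,y_\eps)=\ell-2\eps+O(\eps^p)$. Along a sequence $\eps\to0$, minimizing geodesics from $x_\eps$ to $y_\eps$ converge to a geodesic from $x$ to $y$. The limit differs from one of $\gamma_1,\gamma_2$, and by symmetry we may suppose it differs from $\gamma_1$. The broken geodesic through $x,x_\eps,y_\eps,y$ has length $\ell+O(\eps^p)$ and turns at $x_\eps$ through an angle bounded away from zero. Cutting this corner saves length $c\eps$ for some $c>0$. As $p>1$, we obtain $d(x,y)<\ell$, which is absurd.

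So minimizing geodesics are unique. Fix $x$, and send $y$ to the unique $\xi\in T_xM$ with $\exp_x\xi=y$ and $|\xi|=d(x,y)$. This map is continuous and injective, so its image is open by invariance of domain. The image is the closed set $\{\xi:d(x,\exp_x\xi)=|\xi|\}$, and is therefore all of $T_xM$.
\end{proof}

\subsection{The Transverse Derivative}
Fix a geodesic $\gamma$. For continuous, compactly supported $f:\R\to\R^m$ define
\[Q(f)=\iint_{s<t}(t-s)^{p-1}\la f(s),K(s,t)f(t)\ra\,ds\,dt .\]
Near the diagonal the integrand is $O((t-s)^{p-2})$, so the integral converges because $p>1$. Up to a constant, $Q(f)$ is the variance of the derivative of the field in the direction $f$, integrated along $\gamma$.

\begin{lem}\label{positive}
If $f$ is supported in an interval $I$, then
\[0\leq Q(f)\leq C|I|^{p-1}\|f\|_{L^2}^2,\]
where $C$ depends only on $n$ and $p$.
\end{lem}

\begin{proof}
Let $\gamma_\eps(t)=\exp_{\gamma(t)}(\eps f(t))$. We have
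\[0\leq\left\|\frac1\eps\int_I(X_{\gamma_\eps(t)}-X_{\gamma(t)})\,dt\right\|^2=\iint_{I\times I}\frac{\la X_{\gamma_\eps(s)}-X_{\gamma(s)},X_{\gamma_\eps(t)}-X_{\gamma(t)}\ra}{\eps^2}\,ds\,dt .\]
By \eqref{polar} and \eqref{mixed}, for $s<t$ the integrand converges to $\frac p2(t-s)^{p-1}\la f(s),K(s,t)f(t)\ra$. It is dominated by a multiple of $|t-s|^{p-2}$. Indeed, it is always $O(\eps^{p-2})$, which suffices when $|t-s|\leq4\eps\max|f|$. For the remaining $s,t$ we use \eqref{polar} and the bound $|\nabla_x\nabla_yd^p|=O(d^{p-2})$, which holds on compact sets because $d^2$ is smooth. Dominated convergence gives $Q(f)\geq0$.

For almost every pair $s<t$ in $I$ there is exactly one dyadic subinterval $I'\subset I$ that has $s$ in its left half and $t$ in its right half. By \eqref{reduction} and Lemma \ref{hilbert}, the pairs belonging to $I'$ contribute at most $m\pi|I'|^{p-1}\|f\|_{L^2(I')}^2$ to $Q(f)$. Summing over the intervals of each generation and then over the generations gives the upper bound.
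\end{proof}

\begin{lem}\label{decay}
If the intervals $I$ and $I'$ are at distance $\ell>0$, then
\[\|\Kop_{I,I'}\|\leq C\left(\frac{|I||I'|}{\ell^2}\right)^{(p-1)/2},\]
where $C$ depends only on $n$ and $p$.
\end{lem}

\begin{proof}
Let $f$ and $g$ be supported in $I$ and $I'$. Cauchy--Schwarz for the nonnegative form $Q$ gives
\begin{equation}\label{cs}
\left|\iint(t-s)^{p-1}\la f(s),K(s,t)g(t)\ra\,ds\,dt\right|\leq C(|I||I'|)^{(p-1)/2}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
Translate the parameter so that $I\subset(-\infty,0]$ and $I'\subset[\ell,\infty)$. Then
\[(t-s)^{1-p}=\frac1{\Gamma(p-1)}\int_0^\infty\tau^{p-2}e^{-\tau\ell}\,e^{\tau s}e^{-\tau(t-\ell)}\,d\tau .\]
Apply \eqref{cs} to $e^{\tau s}f(s)$ and $e^{-\tau(t-\ell)}g(t)$, whose norms are at most those of $f$ and $g$, and integrate in $\tau$.
\end{proof}

We can now show that long geodesics are nondegenerate minima of length, with only a polynomial loss.

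\begin{prop}\label{coercive}
Suppose $M$ has bounded geometry. There is an $N>0$ such that, for all large $R$, every piecewise smooth field $W$ along a geodesic segment of length at most $R$ which vanishes at the endpoints satisfies
\[\Ind(W)\geq R^{-N}\max|W|^2 .\]
\end{prop}

\begin{proof}
The tangential part of $W$ splits off from $\Ind$ and satisfies the inequality with $N=1$, so we may take $W$ normal. Choose the parameter so that $|W|$ is largest at $0$, and extend $W$ by zero to $[-R,R]$.

For $s,t>0$ let $\la\Sigma(s,t)w,w\ra$ be the least index of a normal field on $[-s,t]$ that vanishes at both ends and equals $w$ at $0$. The symmetric matrix $\Sigma(s,t)$ is positive definite and decreasing in each variable. We must bound $\Sigma(R,R)$ from below.

Let $Y=J(0,\cdot)$, let $Z=Y^{-1}$ away from $0$, and let $U$ solve the Jacobi equation with $U(0)=1$ and $U'(0)=0$. The minimizing field is a broken Jacobi field, and so
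\[\Sigma(s,t)=Z(t)U(t)-Z(-s)U(-s).\]
The Wronskian identities say that $ZU$ is symmetric, that $(ZU)'=-ZZ^T$, and that $J(s,t)=Y(t)U(s)^T-U(t)Y(s)^T$. Consequently
\[\partial_t\Sigma=-Z(t)Z(t)^T,\qquad\partial_s\Sigma=-Z(-s)Z(-s)^T,\qquad K(-s,t)=-Z(-s)^T\Sigma^{-1}Z(t).\]
It follows that $\partial_s\partial_t\log\det\Sigma=-|K(-s,t)|_2^2$, and hence
\begin{equation}\label{crossratio}
\det\Sigma(R,R)=\frac{\det\Sigma(R,1)\det\Sigma(1,R)}{\det\Sigma(1,1)}\exp\left(-\int_1^R\!\!\int_1^R|K(-s,t)|_2^2\,ds\,dt\right).
\end{equation}
Testing with the field $(1-|t|)w$ gives $\Sigma(R,R)\leq\Sigma(1,1)\leq3$. Since $|Y(t)|\leq\sinh t$ for $t>0$, we also have
\[\Sigma(R,1)=\Sigma(R,2)+\int_1^2ZZ^T\geq(\sinh2)^{-2},\]
and likewise for $\Sigma(1,R)$.

It remains to bound the integral in \eqref{crossratio}. Fix a large integer $q$. For each $j\geq0$ divide $[0,2^{j+1}]^2\setminus[0,2^j)^2$ into $3q^2$ squares of side $2^j/q$. Under $(s,t)\mapsto(-s,t)$, each square becomes a product $I\times I'$ of intervals at distance at least $2^j$. Lemma \ref{decay} gives $\|\Kop_{I,I'}\|\leq Cq^{1-p}$, which is less than $1/(3m)$ for a suitable $q=q(n,p)$. By Lemma \ref{hs} each square contributes at most $1$, so the integral is $O(\log R)$.

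Thus $\det\Sigma(R,R)$ is at least a negative power of $R$. Since $\Sigma(R,R)\leq3$, so is the least eigenvalue.
\end{proof}

\subsection{Broken Geodesics}
The next result is a shadowing lemma, proved by the usual continuity method. Nearby geodesics may well diverge exponentially, so the point is that a polynomially small angle is enough.

\begin{prop}\label{shadow}
Suppose $M$ has bounded geometry. There is an $N_1$ such that the following holds for all large $R$. If $1\leq d(z,y)\leq R$ and $\gamma$ is a geodesic from $y$ with $|\gamma'(0)-\nabla d_z(y)|\leq R^{-N_1}$, then
\[d(z,\gamma(t))\geq d(z,y)+t-1\qquad\text{for }0\leq t\leq R .\]
\end{prop}

\begin{proof}
Let $N$ be as in Proposition \ref{coercive}, and put $N_1=2N+7$ and $r=d(z,y)$. Let $\sigma$ be the unit speed path that follows the geodesic from $z$ to $y$ and then $\gamma$. Fix an integer $k\in[2R,3R]$.

For $t\in[0,R]$ put $h=(r+t)/k\in[1/k,1]$ and $y_i=\sigma(ih)$, $0\leq i\leq k$. Let $x_0,\dots,x_k$ divide the geodesic from $y_0$ to $y_k$ into equal parts, of length $h'\leq h$. The quantity
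\[\delta=\delta(t)=\max_id(x_i,y_i)\]
is continuous in $t$ and vanishes at $t=0$. We claim that
\begin{equation}\label{boot}
\delta\leq R^{-N-4}\quad\Longrightarrow\quad\delta\leq\tfrac12R^{-N-4}.
\end{equation}

Assume the first inequality. Some consecutive points $y_i,y_{i+1}$ lie on the same geodesic piece of $\sigma$, so
\begin{equation}\label{spacing}
h'\geq h-2\delta\geq\frac1{2k}.
\end{equation}
Let $x_i(\tau)$, $0\leq\tau\leq1$, move at constant speed along the geodesic from $x_i$ to $y_i$, and set
\[\varphi(\tau)=\sum_{i=0}^{k-1}d(x_i(\tau),x_{i+1}(\tau))^2 .\]
The variation formulas give $\varphi'(0)=0$ and $\varphi''(0)=2h'\Ind(W)$, where $W$ is the broken Jacobi field with values $x_i'(0)$ at the points $x_i$. By Proposition \ref{coercive} and \eqref{spacing}, $\varphi''(0)\geq R^{-N-2}\delta^2$.

By bounded geometry, the derivatives of $d^2$ up to order three are uniformly bounded on pairs of points at distance at most $2$. Hence $|\varphi'''|\leq CR\delta^3$. Finally,
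\[\varphi'(1)=-2\sum_{i=1}^{k-1}\la\exp_{y_i}^{-1}y_{i-1}+\exp_{y_i}^{-1}y_{i+1},\,x_i'(1)\ra .\]
All terms vanish except at most two, those next to the corner of $\sigma$. For these, the three points involved are within $CR^{-N_1}$ of three equally spaced points on the extension of the geodesic from $z$ to $y$. So $|\varphi'(1)|\leq CR^{-N_1}\delta$.

Taylor's theorem for $\varphi'$ now gives
\[R^{-N-2}\delta^2\leq CR^{-N_1}\delta+CR\delta^3 .\]
For large $R$ the last term is at most half of the left side. Therefore $\delta\leq2CR^{-N-5}$, which proves \eqref{boot}.

By continuity, $\delta(t)\leq R^{-N-4}$ for all $t\in[0,R]$. Then \eqref{spacing} gives $d(z,\gamma(t))=kh'\geq r+t-2k\delta\geq r+t-1$.
\end{proof}

\section{Volume Growth}

\subsection{Motivation and Definition}
If many points lie within distance $R$ of a common center, then \eqref{neg} shows that their mutual distances cannot all be much larger than $2^{1/p}R$. This is less than the value $2R$ allowed by the triangle inequality. We will see that a sufficiently rich family of points can be moved so that each point travels a short distance $L$ while the mutual distances increase by about $2L$. Repeating this would violate the bound above. It is convenient to measure the spread of a family in $\Hil$ and to replace the repetition by a supremum.

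\begin{defn}
A number $\rho>0$ is \textit{admissible} if for every $N$ there are arbitrarily large $R$ and nonempty finite families $(y_a)_{a\in A}$, each contained in a ball of radius $R$ in $M$, such that every closed ball of radius $\rho R^{p/2}$ in $\Hil$ contains $X_{y_a}$ for at most $R^{-N}|A|$ indices $a$.
\end{defn}

\subsection{The Growth Bound}

\begin{thm}\label{growth}
Let $M$ have bounded geometry and carry a L\'evy field of order $\alpha>1/2$. There is an $N_0$ such that, for large $R$, every ball of radius $R$ is covered by $R^{N_0}$ balls of radius $R/2$. Consequently
\[v(R)\leq\exp\left(C(\log R)^2\right)\qquad\text{for }R\geq2 .\]
\end{thm}

\begin{proof}
We will show that no number is admissible. This suffices. A ball of radius $\frac14R^{p/2}$ in $\Hil$ contains at most one point of the image of an $R/2$-separated set. So if $1/4$ is not admissible, there is an $N_0$ such that for large $R$ every $R/2$-separated subset of a ball of radius $R$ has fewer than $R^{N_0}$ points. Taking a maximal such set gives the covering. Iterating $v(R)\leq R^{N_0}v(R/2)$ gives the volume bound.

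Suppose then that admissible numbers exist, and let $\rho$ be their supremum. The image of $D_o(R)$ lies in the ball of radius $R^{p/2}$ about $X_o$, so $\rho\leq1$. Define $D$ by $D^p=2\rho^2$. Then
\begin{equation}\label{Dless}
0<D\leq2^{1/p}<2 .
\end{equation}
Fix $L\in(0,1)$ and a small $\eps>0$. Below, $N$ is arbitrarily large and $R$ is large in terms of $\eps$ and $N$. The constants in $O(\cdot)$ depend only on $p$ and $\rho$. We write $\bar d=d/R$ and $\bar X=R^{-p/2}X$.

\smallskip
\textit{Step 1: A concentrated family.} Since $\rho+\eps$ is not admissible, there is an exponent $N_\eps$ with the following property. For large $R$, every finite family in a ball of radius $R$ has a subfamily, of proportion at least $R^{-N_\eps}$, whose image under $\bar X$ lies in a ball of radius $\rho+\eps$. Apply this to a family showing that $\rho-\eps$ is admissible, with exponent $N+N_\eps$. After translating $\bar X$, we obtain a family $(y_a)_{a\in A}$ in a ball of radius $R$ such that the vectors $\bar X_a=\bar X_{y_a}$ satisfy:
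\begin{enumerate}
\item[(i)] $\|\bar X_a\|\leq\rho+\eps$ for all $a$;
\item[(ii)] each closed ball of radius $\rho-\eps$ contains $\bar X_a$ for at most $R^{-N}|A|$ indices.
\end{enumerate}
Let $\theta=2\sqrt{\rho\eps}$. If $u$ is a unit vector and $\la\bar X_a,u\ra\geq\theta$, then
\[\|\bar X_a-\theta u\|^2\leq(\rho+\eps)^2-\theta^2=(\rho-\eps)^2 .\]
Therefore
\begin{enumerate}
\item[(iii)] for each $u\in\Hil$, we have $|\la\bar X_a,u\ra|\leq\theta\|u\|$ for all but at most $2R^{-N}|A|$ indices.
\end{enumerate}
Let $A'=\{a:\|\bar X_a\|>\rho-\eps\}$. By (ii), it omits at most $R^{-N}|A|$ indices.

\smallskip
\textit{Step 2: Moving each point.} Fix $a\in A'$. By (iii), at least half of the indices $b\in A$ lie in $A'$ and satisfy $|\la\bar X_a,\bar X_b\ra|\leq\theta\|\bar X_a\|$. For these $b$ we have $\|\bar X_a-\bar X_b\|^2=2\rho^2+O(\sqrt\eps)$, that is,
\[\bar d(y_a,y_b)=D+O(\sqrt\eps).\]
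In particular $1\leq d(y_a,y_b)\leq2R$.

The unit sphere of $T_{y_a}M$ can be divided into at most $R^{N_2}$ sets of diameter at most $(2R)^{-N_1}$, where $N_2$ depends only on $n$ and $N_1$. One of these sets contains $\nabla d_{y_b}(y_a)$ for at least $\frac12R^{-N_2}|A|$ of the indices $b$ just selected. Choose a vector $\xi$ in this set and put
\[x_a=\exp_{y_a}(LR\,\xi),\qquad u_a=\bar X_{x_a}-\bar X_a .\]
Then $\|u_a\|^2=L^p$. We may assume $N>N_2+1$, so by (iii) one of these indices $b$ also satisfies $|\la\bar X_b,u_a\ra|\leq\theta$. For this $b$, Proposition \ref{shadow} and the triangle inequality give $\bar d(y_b,x_a)=D+L+O(\sqrt\eps)$. On the other hand,
\[\bar d(y_b,x_a)^p=\|u_a+\bar X_a-\bar X_b\|^2=L^p+D^p+2\la u_a,\bar X_a\ra+O(\sqrt\eps).\]
Comparing the two, we obtain for every $a\in A'$
\begin{equation}\label{push}
\la\bar X_{x_a},\bar X_a\ra=\rho\rho_1+O(\sqrt\eps),\qquad\text{where }\rho_1=\rho+\frac{(D+L)^p-D^p-L^p}{2\rho}.
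\end{equation}

\smallskip
\textit{Step 3: The new family is more spread out.} The points $x_a$, $a\in A'$, lie in a ball of radius $(1+L)R$. Let $c\in\Hil$ be within distance $\rho_1$ of some $\bar X_{x_a}$, so that $\|c\|=O(1)$. By (i), (iii) and \eqref{push}, all but at most $2R^{-N}|A|$ indices $a\in A'$ satisfy
\[\|\bar X_{x_a}-c\|\geq\frac{\la\bar X_{x_a}-c,\bar X_a\ra}{\rho+\eps}\geq\rho_1-O(\sqrt\eps).\]
So there is a constant $C$, depending only on $p$ and $\rho$, such that every ball of radius $\rho_1-C\sqrt\eps$ contains $\bar X_{x_a}$ for at most $4R^{-N}|A'|$ indices. As $N$ was arbitrary, the number $(\rho_1-C\sqrt\eps)(1+L)^{-p/2}$ is admissible.

Letting $\eps\to0$ gives $\rho_1\leq\rho(1+L)^{p/2}$, which is the same as
\[(D+L)^p-D^p-L^p\leq D^p\left((1+L)^{p/2}-1\right).\]
Divide by $L$ and let $L\to0$. Since $p>1$, we get $pD^{p-1}\leq\frac p2D^p$. Thus $D\geq2$, contradicting \eqref{Dless}.
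\end{proof}

\section{Rigidity}

\subsection{Affine Functions}
A function on $M$ is \textit{affine} if its restriction to every geodesic is affine. It is classical that a nonconstant affine function splits off a line \cite{Innami}. The averaging argument that follows the splitting is similar to \cite[Lemma 1]{Li}, where smaller exponents are treated.

\begin{lem}\label{affine}
If $M$ carries a L\'evy field of order $\alpha>1/2$ and a nonconstant Lipschitz affine function $b$, then $M$ is isometric to $\R^n$.
\end{lem}

\begin{proof}
At a point $y$ where $b$ is differentiable we have $b\circ\exp_y=b(y)+db_y$. By Proposition \ref{nocut}, $\exp_y$ is a diffeomorphism, so $b$ is smooth. Its Hessian vanishes, and de Rham's theorem gives $M=\R\times M'$.

Let $y_i\in M'$, $d_{ij}=d(y_i,y_j)$ and $\sum c_i=0$. Spread the mass $c_i$ uniformly over $[0,\Lambda]\times\{y_i\}$. Then \eqref{neg} gives
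\[\sum_{i,j}c_ic_j\int_0^1\!\!\int_0^1\Lambda^2\left[\left((s-t)^2+\Lambda^{-2}d_{ij}^2\right)^{p/2}-|s-t|^p\right]ds\,dt\leq0 .\]
As $\Lambda\to\infty$ the integrand converges to $\frac p2d_{ij}^2|s-t|^{p-2}$. It lies between $0$ and this integrable limit, by concavity. Hence $\sum c_ic_jd_{ij}^2\leq0$, and $M'$ embeds isometrically in a Hilbert space \cite{Schoenberg}. Any two points of $M'$ lie on a complete minimizing geodesic, whose image is the straight line through their images. So the image of $M'$ is an affine subspace, and $M'$ is Euclidean.
\end{proof}

\subsection{The Density of Curvature}
In this subsection $M$ has bounded geometry and carries a L\'evy field of order $\alpha=p/2$. Let $SM$ be the unit tangent bundle and $\phi_t$ the geodesic flow. Let $\mu$ be the Liouville measure, which is $\phi_t$-invariant, normalized so that it projects to the volume. For $\xi\in SM$ with geodesic $\gamma$, and $0<h\leq1$, put
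\[\Delta_hf(\xi)=f(\gamma(h))-2f(\gamma(0))+f(\gamma(-h)).\]

We will show that $\Delta_hd_z$ is usually small when $z$ is a randomly chosen distant point. Let $T$ be a large integer, and set
\[R=T(\log T)^3,\qquad\eta_T=T^{1-p}(\log T)^3 .\]
For $y\in M$ define a probability measure
\[d\nu_y(z)=c_y^{-1}e^{-|d(y,z)-R|/T}\,dV(z).\]
The normalizing constant $c_y$ is finite by Theorem \ref{growth}. It is bounded below independently of $y$ and $T$, because unit balls have volume bounded below and there are points at distance $R$ from $y$. The triangle inequality gives
\begin{equation}\label{slow}
\nu_{y'}\leq e^{2d(y,y')/T}\nu_y .
\end{equation}
For large $T$ and all $r\geq R/2$, Theorem \ref{growth} gives $v(R+r+1)\leq e^{r/(2T)}$. Summing over shells of unit width, we find
\begin{equation}\label{tail}
\nu_y\{z:|d(y,z)-R|>R/2\}\leq CTe^{-R/(4T)}\leq1/T .
\end{equation}
Finally, for $\xi\in SM$ based at $y$, define
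\[\omega_h(\xi)=\int_M\left(\Delta_hd_z(\xi)\right)^2d\nu_y(z).\]

\begin{lem}\label{upper}
There is a constant $C$ such that for all large $T$, all $\xi\in SM$ and all $0<h\leq1$,
\[\frac1T\sum_{j=0}^{T-1}\omega_h(\phi_{jh}\xi)\leq C\eta_T .\]
\end{lem}

\begin{proof}
Let $\gamma$ be the geodesic of $\xi$, and put $y_j=\gamma(jh)$ and $e_j=X_{y_{j+1}}-2X_{y_j}+X_{y_{j-1}}$. Since $\gamma$ is minimizing, \eqref{polar} shows that $\la e_i,e_j\ra$ is $-h^p/2$ times the fourth central difference of $|\cdot|^p$ at $i-j$. It is therefore $O((1+|i-j|)^{p-4})$. The Gram matrix of the $e_j$ is thus bounded on $\ell^2$, which means that
\begin{equation}\label{bessel}
\sum_j\la u,e_j\ra^2\leq C\|u\|^2\qquad\text{for all }u\in\Hil .
\end{equation}

Let $z$ satisfy $|d(y_0,z)-R|\leq R/2$, and put $r_j=d(z,y_j)$. Then $R/4\leq r_j\leq2R$ for $-1\leq j\leq T$, and
\[r_j^p=r_0^p-2\la X_z-X_{y_0},X_{y_j}-X_{y_0}\ra+|jh|^p .\]
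Take second differences in $j$. On the left we use Taylor's theorem and $|r_{j\pm1}-r_j|\leq1$. For $0\leq j<T$ this gives
\[p\,r_j^{p-1}\,\Delta_hd_z(\phi_{jh}\xi)=-2\la X_z-X_{y_0},e_j\ra+O(1).\]
Since $\|X_z-X_{y_0}\|^2=r_0^p$, it follows from \eqref{bessel} that
\[\sum_{j=0}^{T-1}\left(\Delta_hd_z(\phi_{jh}\xi)\right)^2\leq CR^{2-2p}(R^p+T)\leq CR^{2-p}.\]
For all other $z$ the sum is at most $4T$, and by \eqref{tail} these $z$ have $\nu_{y_0}$-measure at most $1/T$. By \eqref{slow}, $\nu_{y_j}\leq e^2\nu_{y_0}$ for $0\leq j<T$. Integrating in $z$ bounds the average in the statement by $CR^{2-p}/T\leq C\eta_T$.
\end{proof}

For $\eps>0$ let $F_\eps=\{y\in M:|\Rm(y)|\geq\eps\}$. Near a point of $F_\eps$ the functions $\omega_h$ cannot all be small.

\begin{lem}\label{lower}
For each $\eps>0$ there are an integer $k$ and a constant $c>0$ such that, for all large $T$ and all $y\in F_\eps$,
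\[\sum_{i=1}^k\int_{SD_y(k)}\omega_{1/i}\,d\mu\geq c .\]
\end{lem}

\begin{proof}
We claim there is a $k$ such that
\begin{equation}\label{compact}
\sum_{i=1}^k\int_{SD_y(k)}(\Delta_{1/i}d_z)^2\,d\mu\geq\frac1k\qquad\text{whenever }y\in F_\eps\text{ and }d(y,z)\geq k .
\end{equation}
If not, choose a counterexample $y_k,z_k$ for each $k$. The injectivity radius of $M$ is infinite and its geometry is bounded. By the Cheeger--Gromov compactness theorem (see \cite[Theorem 2.3]{Hamilton}), a subsequence of $(M,y_k)$ converges smoothly to a complete pointed manifold $(M_\infty,y_\infty)$. This limit satisfies \eqref{neg} and has $|\Rm(y_\infty)|\geq\eps$.

Along a further subsequence, the functions $d_{z_k}-d_{z_k}(y_k)$ converge locally uniformly to a $1$-Lipschitz function $b$ on $M_\infty$. It is not constant, since it vanishes at $y_\infty$ and takes the value $-1$ on the unit sphere about $y_\infty$. For every $i$ the continuous function $\Delta_{1/i}b$ vanishes almost everywhere, hence everywhere. So $b$ is affine. By Lemma \ref{affine}, $M_\infty$ is flat, a contradiction. This proves \eqref{compact}.

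For large $T$, \eqref{slow} gives $\nu_{y'}\geq e^{-2}\nu_y$ for all $y'\in D_y(k)$, and \eqref{tail} gives $\nu_y\{z:d(y,z)\geq k\}\geq1/2$. Integrating \eqref{compact} against $\nu_y$ proves the lemma with $c=1/(2e^2k)$.
\end{proof}

\begin{thm}\label{density}
Let $M$ have bounded geometry and carry a L\'evy field of order $\alpha\in(1/2,1)$. For each $\eps>0$ there is a constant $C_\eps$ with the following property. If $T\geq2$ and $w>0$ is an integrable function such that $\log w$ is $1/T$-Lipschitz, then
\[\int_{\{|\Rm|\geq\eps\}}w\,dV\leq C_\eps\,T^{1-2\alpha}(\log T)^3\int_Mw\,dV .\]
In particular this holds for $w=e^{-d(o,\cdot)/T}$, uniformly in $o\in M$.
\end{thm}

\begin{proof}
It is enough to treat large integers $T$. Regard $w$ as a function on $SM$. It changes by at most a factor $e$ along a geodesic segment of length $T$. By the invariance of $\mu$ and Lemma \ref{upper},
\[\int_{SM}\omega_h\,w\,d\mu\leq e\int_{SM}\left(\frac1T\sum_{j=0}^{T-1}\omega_h\circ\phi_{jh}\right)w\,d\mu\leq C\eta_T\int_Mw\,dV .\]
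Multiply the inequality of Lemma \ref{lower} by $w(y)$ and integrate over $y\in F_\eps$. For $T\geq k$, Fubini's theorem gives
\[c\int_{F_\eps}w\,dV\leq e\,v(k)\sum_{i=1}^k\int_{SM}\omega_{1/i}\,w\,d\mu\leq C_\eps\eta_T\int_Mw\,dV .\]
The function $e^{-d(o,\cdot)/T}$ is integrable by Theorem \ref{growth}.
\end{proof}

\subsection{The Periodic Case}
A subset of $M$ is \textit{relatively dense} if every point of $M$ lies within a fixed distance of it.

\begin{thm}\label{main}
Let $M$ be a complete Riemannian manifold of dimension $n\geq2$.
\begin{enumerate}
\item Suppose that $M$ is periodic, or that $M$ has bounded geometry and is a Riemannian cover of a manifold of finite volume. Then $M$ carries a L\'evy field of some order $\alpha>1/2$ if and only if $M$ is isometric to $\R^n$.
\item Suppose that $M$ has bounded geometry and that $\{|\Rm|\geq\eps\}$ is relatively dense for some $\eps>0$. Then $M$ carries no L\'evy field of any order $\alpha>1/2$.
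\end{enumerate}
\end{thm}

\begin{proof}
We begin with (2). Since $\nabla\Rm$ is bounded, $F_{\eps/2}$ contains a ball of fixed radius about each point of $F_\eps$. So there are $r,c>0$ with $\Vol(F_{\eps/2}\cap D_x(r))\geq c$ for every $x$. If the field exists, take $w=e^{-d(o,\cdot)/T}$ with $T\geq r$. Fubini's theorem gives
\[c\int_Mw\,dV\leq e\,v(r)\int_{F_{\eps/2}}w\,dV .\]
This contradicts Theorem \ref{density} when $T$ is large.

For (1), the field exists over $\R^n$ for all $\alpha\in(0,1)$. Conversely, suppose that it exists over $M$ for some $\alpha>1/2$. By Proposition \ref{nocut}, $M$ is simply connected, so it suffices to show that $M$ is flat. Suppose that $y\in F_\eps$ for some $\eps>0$.

If $M$ is periodic, then $F_\eps$ contains the orbit of $y$ and is relatively dense, which contradicts (2).

If instead $M$ covers a manifold $M_0$ of finite volume, then the functions $\omega_h$, being invariant under isometries, descend to $SM_0$. The geodesic flow of $M_0$ preserves its finite Liouville measure, so Lemma \ref{upper} gives $\int_{SM_0}\omega_h\,d\mu\leq C\eta_T$. Any fixed ball $D_y(k)$ projects to $M_0$ with bounded multiplicity. Hence $\int_{SD_y(k)}\omega_h\,d\mu\to0$ as $T\to\infty$, which contradicts Lemma \ref{lower}.
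\end{proof}

\begin{ex}
Real hyperbolic space $\mathbb H^n$ is periodic and carries the L\'evy field of every order $\alpha\leq1/2$ \cite{FH,Istas05}. It has exponential volume growth and constant nonzero curvature. So Theorems \ref{growth} and \ref{main} both fail at $\alpha=1/2$, in every dimension $n\geq2$.
\end{ex}

\begin{ex}
Let $M=\R^n$ with the metric $e^{2u}\sum dx_i^2$, where $u$ is a nonconstant real trigonometric polynomial with arbitrary frequencies. This metric has bounded geometry. It is not flat, since otherwise $u$ (for $n=2$) or $e^{(n-2)u/2}$ (for $n\geq3$) would be a nonconstant bounded harmonic function. The function $|\Rm|$ is almost periodic, so some $F_\eps$ is relatively dense. Hence no L\'evy field of order $\alpha>1/2$ exists, however small $u$ is.
\end{ex}

\begin{rmk}
The \textit{fractional index} of a metric space is the supremum of the exponents $p$ for which $d^p$ is of negative type \cite{Istas12}. Theorem \ref{main} says that the index of a periodic manifold is $2$ if the manifold is Euclidean and at most $1$ otherwise. By Schoenberg's theorem it also follows that, over a periodic manifold other than $\R^n$, the kernels $\exp(-\lambda d^p)$ with a given $p>1$ cannot be covariances for all $\lambda>0$.
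\end{rmk}

\section{Conclusion and Further Work}

\subsection{Sparse Curvature}
Over a curved periodic manifold, a Gaussian field with Hurst parameter $\alpha>1/2$ must depart from \eqref{levy}, as the Riesz fields of \cite{Gelbaum} do. We expect that $\R^n$ is the only complete manifold of any kind carrying a L\'evy field of order $\alpha>1/2$, but we have not proved this. Within bounded geometry, the results above reduce the question to manifolds without conjugate points which grow at most quasi-polynomially and whose curvature is small outside a sparse set. An average cannot detect an isolated region of curvature, so another idea is needed there. Manifolds without bounded geometry are also left open.

\subsection{Polynomial Growth}
The exponent $N_0$ in Theorem \ref{growth} comes from the polynomially small angle in Proposition \ref{shadow}. If a fixed angle sufficed, with an error that is a small fraction of $R$, one could hope to prove that $M$ is doubling. It would be interesting to know whether a L\'evy field of order $\alpha>1/2$ forces a doubling constant depending only on $n$ and $\alpha$.

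\appendix
\section{}

Let $Z$ be a continuous function on an interval, with values in the invertible $m\times m$ matrices, and define $K$ by \eqref{reduction}. The first lemma is a matrix form of Hilbert's inequality, to which it reduces when $m=1$ and $Z=1$. As in the classical case, the proof is a Schur test.

\begin{lem}\label{hilbert}
For $a<b<c$ and nonnegative functions $f\in L^2(a,b)$ and $g\in L^2(b,c)$,
\[\int_a^b\!\!\int_b^c|K(s,t)|f(s)g(t)\,dt\,ds\leq m\pi\|f\|_{L^2}\|g\|_{L^2}.\]
\end{lem}

\begin{proof}
For $s<b<t$ put $A(s)=\int_s^bZZ^T$ and $B(t)=\int_b^tZZ^T$. Let $\lambda_1,\dots,\lambda_m>0$ be the eigenvalues of $A^{-1}B$, and let
\[\Theta(s,t)=2\tr\arctan\sqrt{A^{-1}B}=2\sum_i\arctan\sqrt{\lambda_i}\in(0,m\pi).\]
This is a $C^1$ function. At a given $(s,t)$ choose a basis $e_i$ with $\la Ae_i,e_j\ra=\delta_{ij}$ and $Be_i=\lambda_iAe_i$. Put $a_i=|Z(s)^Te_i|$ and $b_i=|Z(t)^Te_i|$. For $\psi(\lambda)=2\arctan\sqrt\lambda$ we have
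\[d\tr\psi(A^{-1}B)=\sum_i\psi'(\lambda_i)\left(\la dB\,e_i,e_i\ra-\lambda_i\la dA\,e_i,e_i\ra\right),\]
and therefore
\[\partial_s\Theta=\sum_i\frac{\sqrt{\lambda_i}\,a_i^2}{1+\lambda_i},\qquad\partial_t\Theta=\sum_i\frac{b_i^2}{\sqrt{\lambda_i}\,(1+\lambda_i)} .\]
Since $(A+B)^{-1}=\sum_i(1+\lambda_i)^{-1}e_ie_i^T$, Cauchy--Schwarz gives
\[|K(s,t)|\leq\sum_i\frac{a_ib_i}{1+\lambda_i}\leq\sqrt{\partial_s\Theta\,\partial_t\Theta}.\]
The integral in the statement is thus at most
\[\left(\iint f(s)^2\,\partial_t\Theta\,dt\,ds\right)^{1/2}\left(\iint g(t)^2\,\partial_s\Theta\,ds\,dt\right)^{1/2}\leq m\pi\|f\|_{L^2}\|g\|_{L^2}.\qedhere\]
\end{proof}

The second lemma says that, for kernels of this form, a small operator norm controls the Hilbert--Schmidt norm.

\begin{lem}\label{hs}
Let $I=[a,b]$ and $I'=[c,e]$ with $b<c$. If $\|\Kop_{I,I'}\|<1/(3m)$, then
\[\iint_{I\times I'}|K(s,t)|_2^2\,ds\,dt\leq1 .\]
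\end{lem}

\begin{proof}
Multiplying $Z$ on the left by a constant invertible matrix does not change $K$, so we may assume that $\int_b^cZZ^T=1$. For $s\in I$ and $t\in I'$ put $A(s)=\int_s^bZZ^T$ and $B(t)=\int_c^tZZ^T$. Define $U(s)=(1+A)^{-1}Z(s)$ and $V(t)=(1+B)^{-1}Z(t)$, and
\[P(s)=A(1+A)^{-1}=\int_s^bUU^T,\qquad S(t)=B(1+B)^{-1}=\int_c^tVV^T .\]
Since $1+A+B=(1+B)(1-SP)(1+A)$, we have
\[K(s,t)=U(s)^T\left(1-S(t)P(s)\right)^{-1}V(t).\]

Let $\delta^2=\tr(P(a)S(e))$, and suppose for the moment that $\delta\leq1/2$. Expand $K=\sum_{j\geq0}U^T(SP)^jV$. The term $j=0$ defines an operator of rank at most $m$ and Hilbert--Schmidt norm $\delta$, so its operator norm is at least $\delta/\sqrt m$.

For $j\geq1$, the term is $U^TS^{1/2}$, followed by $2j-1$ factors equal to $S^{1/2}P^{1/2}$ or its transpose, followed by $P^{1/2}V$. Each middle factor has norm at most $\delta$. Also
\[|U^TS^{1/2}|_2^2\leq\tr\left(U(s)U(s)^TS(e)\right),\qquad|P^{1/2}V|_2^2\leq\tr\left(P(a)V(t)V(t)^T\right),\]
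and these bounds integrate over $I$ and $I'$, respectively, to $\delta^2$. So the $j$-th operator has Hilbert--Schmidt norm at most $\delta^{2j+1}$. Summing, we get
\begin{equation}\label{twosided}
\|\Kop_{I,I'}\|\geq\frac\delta{\sqrt m}-\frac43\delta^3,\qquad\left(\iint_{I\times I'}|K|_2^2\right)^{1/2}\leq\delta+\frac43\delta^3 .
\end{equation}

If $\delta\geq1/(2\sqrt m)$, decrease $e$ until equality holds. This does not increase $\|\Kop_{I,I'}\|$, and the first inequality in \eqref{twosided} then gives $\|\Kop_{I,I'}\|\geq1/(3m)$, contrary to the hypothesis. Hence $\delta<1/2$, and the second inequality finishes the proof.
\end{proof}

\end{document}
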